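\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Quat}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\opL}{\mathfrak{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sloc}{\mathrm{sloc}}
\newcommand{\dcc}{d_{\mathrm{cc}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A sharp $p$-specific multiplier theorem]{A sharp $p$-specific multiplier theorem on quaternionic spheres}
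\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the distinguished sub-Laplacian on the unit sphere of $\Quat^n$, of dimension $d=4n-1$, Ahrens, Cowling, Martini and M\"uller proved a Mihlin--H\"ormander theorem with smoothness $s>d/2$. We show that the sharp condition $s>d|1/p-1/2|$ suffices for $L^p$-boundedness when $|1/p-1/2|\geq1/\max\{4n-3,8n-14\}$, and that it does not suffice when $|1/p-1/2|<1/(8n-8)$. Below $1/(4n-3)$, the positive result uses the recent Euclidean local smoothing theorem.
\end{abstract}

\maketitle

\section{Introduction}

The smoothness that a function $F$ needs for $F(\Delta)$ to be bounded on $L^p(\R^d)$ depends on $p$. Measured in $L^2$, the critical order is $d/2$ at $p=1$ and then decreases as $d|1/p-1/2|$. Seeger and Sogge \cite{SS} proved that this persists for elliptic operators on compact manifolds in the Stein--Tomas range $|1/p-1/2|\geq 1/(d+1)$. For sub-Laplacians, the threshold at $p=1$ is known in many cases, but its dependence on $p$ is much less understood. Here we show that on quaternionic spheres the Euclidean formula holds in a large range of $p$, and that it fails slightly beyond that range.

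Let $n\geq2$, and let $\Sph$ be the unit sphere of the left $\Quat$-module $\Quat^n$ for the inner product $\langle x,y\rangle=\sum_jx_j\overline{y_j}$. Its rotation-invariant probability measure is denoted by $\sigma$. The group $G$ of unit quaternions acts on $\Sph$ by left multiplication, and the quotient $X$ is the quaternionic projective space. We write
\[
d=\dim\Sph=4n-1,\qquad k=\dim X=4n-4 .
\]
The sub-Laplacian is $\opL=\Delta_\Sph-\Gamma$, where $\Delta_\Sph$ and $\Gamma$ are the nonnegative Laplace--Beltrami operators of $\Sph$ and of the $G$-orbits. For a fixed nonzero $\chi\in C_c^\infty((0,\infty))$, put $\|F\|_{L^2_{s,\sloc}}=\sup_{t\geq0}\|F(t\cdot)\chi\|_{L^2_s}$, where $L^2_s$ is the Sobolev space. Multipliers $F$ are assumed to be continuous on $(0,\infty)$.

Ahrens, Cowling, Martini and M\"uller \cite{ACMM} proved that
\begin{equation}\label{eq:MH}
\|F(\opL)\|_{L^p\to L^p}\leq C_{s,p}\,\|F\|_{L^2_{s,\sloc}}
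\end{equation}
for all $p\in(1,\infty)$ when $s>d/2$, together with a weak type $(1,1)$ bound. Our main result lowers this requirement for every $p\in(1,\infty)$. Set
\[
\gamma=|1/p-1/2|,\qquad \kappa=\max\{4n-3,\,8n-14\}.
\]

\begin{thm}\label{thm:main}
Let $p\in(1,\infty)$. If $\gamma\geq1/\kappa$, then \eqref{eq:MH} holds for all $s>d\gamma$. For the other values of $p$, it holds for all $s>\max\{d\gamma,1/2\}+3/(2d)$.
\end{thm}

For $\alpha>0$, the function $(1-\cdot)_+^\alpha$ has finite $L^2_{s,\sloc}$ norm when $s<\alpha+1/2$. So the sufficient condition $\alpha>(d-1)\gamma$ of \cite{ACMM} for Bochner--Riesz summability improves as follows.

\begin{cor}\label{cor:BR}
If $p\in(1,\infty)$, $\gamma\geq1/\kappa$ and $\alpha>d\gamma-1/2$, then the operators $(1-t\opL)_+^\alpha$, $t>0$, are uniformly bounded on $L^p(\Sph)$.
\end{cor}

The orders $d\gamma$ and $d\gamma-1/2$ cannot be lowered, and the range of $p$ cannot be enlarged by much.

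\begin{thm}\label{thm:nec}
Let $p\in(1,\infty)$ and $s\geq 0$. Suppose that \eqref{eq:MH} holds, or that $s\geq1/2$ and the Bochner--Riesz means of order $s-1/2$ are uniformly bounded on $L^p(\Sph)$. Then
\[
s\geq\max\Bigl\{d\gamma,\ \frac{1+(d+6)\gamma}{3}\Bigr\}.
\]
\end{thm}

The second term exceeds $d\gamma$ exactly when $\gamma<1/(8n-8)$, and it exceeds $1/2$ when $\gamma>1/(8n+10)$. Hence the largest number that could replace $\kappa$ in Theorem \ref{thm:main} lies between $8n-14$ and $8n-8$, for every $n$. We do not settle the remaining interval $1/(8n-8)\leq\gamma<1/\kappa$. For $n\geq4$ our range is strictly larger than the Stein--Tomas range in dimension $d$.

The necessity of $s\geq d\gamma$ in \eqref{eq:MH} was proved for general sub-Laplacians by Martini, M\"uller and Nicolussi Golo \cite{MMN}. We know of no earlier matching sufficient condition for $\opL$ with $1<p<\infty$. The closest results concern nilpotent groups. Niedorf \cite{N} obtained the condition $s>d\gamma$ on groups of Heisenberg type; for the quaternionic Heisenberg group, which is the local model of $\Sph$, his range is $\gamma\geq1/4$. M\"uller, Niedorf, Seeger and Stovall \cite{MNSS} treated the Heisenberg groups, and the range that they expect for groups of Heisenberg type corresponds here to $\gamma\geq3/(8n-4)$. On $\Sph$ itself, Casarino and Ciatti \cite{CC} proved $L^p$ bounds for joint eigenfunctions of $\Delta_\Sph$ and $\opL$.

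When $\gamma<1/(4n-3)$ we use Sogge's local smoothing conjecture, proved in the recent manuscript \cite{OAI} (see also \cite{W}). Write $q_j=2j/(j-1)$.

\begin{thm}[\cite{OAI}]\label{thm:LS}
For all $j\geq2$ and $\eps>0$,
\[
\|e^{it\sqrt\Delta}f\|_{L^{q_j}([1,2]\times\R^j)}\leq C_{j,\eps}\,\|f\|_{L^{q_j}_\eps(\R^j)}.
\]
\end{thm}

Theorem \ref{thm:nec} and the case $\gamma\geq1/(4n-3)$ of Theorem \ref{thm:main} and Corollary \ref{cor:BR} do not depend on this result.

We shall reduce Theorem \ref{thm:main} to a square function estimate in mixed norms; such norms were used for Riesz means on the Heisenberg group by M\"uller \cite{M}. For a function $f$ on $\Sph$ with values in a Hilbert space, put
\[
|f|_G(x)=\Bigl(\int_G|f(cx)|^2\,dc\Bigr)^{1/2},\qquad\|f\|_{p,2}=\bigl\||f|_G\bigr\|_p,
\]
and call the corresponding space $L^pL^2$. Subsets of $X$ are identified with their preimages in $\Sph$. Let $\Pi_\ell$ be the projection onto the eigenspace of $\Gamma$ with eigenvalue $\ell(\ell+2)$.

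Fix a constant $C_0$. Let $\lambda\geq1$, $1/\lambda\leq r\leq1$ and $\Lambda=\lambda r$. We call a sequence of operators $W=(W_j)_{j\in\mathbb Z}$ \emph{admissible} if
\[
W_j=\sum_{\ell\leq C_0\lambda/r}\eta_{j,\ell}(\sqrt\opL)\,\Pi_\ell,
\]
where $\eta_{j,\ell}\in C^1(\R)$ is supported in $[\lambda/8,8\lambda]\cap[(j-1)/r,(j+1)/r]$ and satisfies $|\eta_{j,\ell}|+r^{-1}|\eta_{j,\ell}'|\leq C_0$. We regard $Wf$ as an $\ell^2$-valued function. Finally, let $\varsigma$ be the continuous function on $[0,1/2]$ such that
\[
\varsigma(\gamma)=1/2+3\gamma\quad\text{on }[0,1/(2d)],\qquad\varsigma(\gamma)=d\gamma\quad\text{on }[1/\kappa,1/2],
\]
and $\varsigma$ is affine in between. Then $1/2+3\gamma\leq\varsigma(\gamma)\leq\max\{d\gamma,1/2\}+3/(2d)$.

\begin{prp}\label{prp:key}
Let $W$ be admissible, $q\in[2,\infty]$ and $\gamma=1/2-1/q$. If $K\geq1$ and $f$ is supported in a ball $\Omega\subseteq X$ of radius $Kr$, then, for all $\eps>0$,
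\[
\|\one_\Omega Wf\|_{q,2}\leq C_\eps\,\lambda^\eps K^k\Lambda^{\varsigma(\gamma)-3\gamma-1/2}\,\|f\|_{q,2}.
\]
\end{prp}

After some preliminaries in Section \ref{s:harm}, we prove this for $\gamma\geq1/(4n-3)$ and for $\gamma=1/(2d)$ in Section \ref{s:square}. The exponent $1/(8n-14)$ is the most demanding and occupies Sections \ref{s:eucl} and \ref{s:beyond}. There we use Euclidean estimates in dimension $k$ on balls of up to $\Lambda^{2/3}$ wavelengths, and local smoothing in dimension $d$ beyond that scale. Section \ref{s:mult} derives \eqref{eq:MH} for all $s>\varsigma(\gamma)$, and Section \ref{s:nec} contains the proof of Theorem \ref{thm:nec}.

\subsection*{Notation}
We write $a\lesssim b$ for $a\leq Cb$, and $a\simeq b$ when also $b\lesssim a$. In Sections \ref{s:square}--\ref{s:beyond} a small $\eps>0$ is fixed, and $a\lessapprox b$ means $a\leq C_\eps\lambda^{o(1)}b$, with an exponent that depends only on $n$ and $\eps$ and tends to $0$ with $\eps$. An error is \emph{negligible} if it is $O(\lambda^{-M})$ for every $M$, relative to the norms of the data. Euclidean balls are written $\Ball(z,t)$, with $\Ball_t=\Ball(0,t)$, and $D=-i\nabla$.

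\section{Quaternionic spherical harmonics}\label{s:harm}

We first recall the results of \cite[Propositions 2.1 and 3.1, Lemma 5.1]{ACMM}, using the index $\ell=h-2m$ in place of the degree $h$. The space $L^2(\Sph)$ is the orthogonal sum of joint eigenspaces $\mathcal H_{\ell,m}$, $\ell,m\in\N$. On $\mathcal H_{\ell,m}$ the operators $A=(\Delta_\Sph+(2n-1)^2)^{1/2}$, $B=(\Gamma+1)^{1/2}$ and $\sqrt\opL$ take the values
\[
A=\ell+2m+2n-1,\qquad B=\ell+1,\qquad\nu=\nu_{\ell,m},
\]
where
\begin{equation}\label{eq:eigen}
\nu^2=A^2-B^2-4n(n-1)=4m(m+2n-1)+(4m+k)\ell .
\end{equation}
Define angles by $|\langle x,y\rangle|=\cos\theta$ and $\Re\langle x,y\rangle=\cos\theta\cos\phi$, so that $\theta=\theta(x,y)$ is the Riemannian distance in $X$. For fixed $y$, the distribution of $(\theta,\phi)$ is $c_nJ(\theta)\,d\theta\cdot\frac2\pi\sin^2\phi\,d\phi$, with $J(\theta)=\sin^{k-1}\theta\cos^3\theta$. The projection onto $\mathcal H_{\ell,m}$ has kernel
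\[
Z_{\ell,m}(x,y)=N_{\ell,m}\,\Phi_{\ell,m}(\theta)\,(\ell+1)\ch_\ell(\phi),
\]
where $N_{\ell,m}\simeq A(1+\nu)^{k-2}$ and
\[
\ch_\ell(\phi)=\frac{\sin(\ell+1)\phi}{\sin\phi},\qquad
\Phi_{\ell,m}(\theta)=\cos^\ell\theta\,\frac{P_m^{(2n-3,\ell+1)}(\cos2\theta)}{P_m^{(2n-3,\ell+1)}(1)}.
\]
Since $|Z_{\ell,m}(x,y)|\leq Z_{\ell,m}(y,y)$, we have $|\Phi_{\ell,m}|\leq1$. Moreover $\nu_{\ell,m+1}^2-\nu_{\ell,m}^2=4(A+1)$. So, for $t\geq1$ and any interval $I\subseteq[0,t]$,
\begin{equation}\label{eq:count}
\sum_{m\,:\,\nu_{\ell,m}\in I}N_{\ell,m}\lesssim t^{k-2}\,(t|I|+t+\ell).
\end{equation}

Suppose that an operator $P$ has kernel $\sum_\ell\kk_\ell(\theta)(\ell+1)\ch_\ell(\phi)$. The functions $(\ell+1)\ch_\ell$ are the convolution kernels of mutually orthogonal projections of $L^2(G)$, and $Z_{\ell,m}(\cdot,y)$ spans the zonal elements of $\mathcal H_{\ell,m}$. Therefore
\begin{equation}\label{eq:zonal}
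\|P\|_{L^1L^2\to L^\infty L^2}\leq\sup_{\ell,\theta}|\kk_\ell(\theta)|,\qquad
P|_{\mathcal H_{\ell,m}}=c_n\int_0^{\pi/2}\kk_\ell\,\Phi_{\ell,m}\,J\,d\theta .
\end{equation}

We shall also use the following standard facts. The sub-Riemannian distance satisfies $\theta\leq\dcc\simeq|1-\langle x,y\rangle|^{1/2}$, and the kernel of $\cos(t\sqrt\opL)$ is supported where $\dcc\leq|t|$. If $H$ is an even Schwartz function and $\lambda\geq1$, then, by the Gaussian heat kernel bounds \cite{JS,DOS}, the kernel $\mathsf K$ of $H(\sqrt\opL/\lambda)$ and its horizontal gradient satisfy
\begin{equation}\label{eq:kernel}
|\mathsf K|+\lambda^{-1}|\nabla_{\mathrm{hor}}\mathsf K|\leq C_M\,\lambda^{4n+2}(1+\lambda\dcc)^{-M}
\end{equation}
for all $M$, with $C_M$ controlled by a Schwartz seminorm of $H$. For $a\geq1$, the operator $H(B/a)$ acts on each orbit by convolution with a function of $L^1$ norm $O(1)$ and $L^\infty$ norm $O(a^3)$. Hence
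\begin{equation}\label{eq:bernstein}
\|H(B/a)f\|_{p,2}\lesssim a^{3(1/p-1/2)}\|f\|_p\qquad(1\leq p\leq2).
\end{equation}
Expanding in Hermite functions, we see that $H(\sqrt\opL/\lambda,B/a)$ is uniformly bounded on $L^p$ for Schwartz functions $H$ on $\R^2$ that are even in each variable. Finally, an $L^p$ estimate for a linear operator commuting with $G$ implies the same estimate in $L^pL^2$: apply the Marcinkiewicz--Zygmund theorem to $x\mapsto(f(cx))_{c\in G}$.

The only further information that we need about zonal harmonics is the following asymptotic formula.

\begin{lem}\label{lem:WKB}
Let $\omega(t)=(\nu^2-\ell(\ell+2)\tan^2t)^{1/2}$. If $1/\nu\leq\theta\leq1$ and $(\ell+1)\tan\theta\leq\nu/2$, then
\[
\nu^{(k-1)/2}J(\theta)^{1/2}\,\Phi_{\ell,m}(\theta)=C_k\cos\Bigl(\int_0^\theta\omega-\frac{(k-1)\pi}4\Bigr)+\mathcal E,
\]
where $C_k>0$, and $\mathcal E$ is bounded and tends to $0$ uniformly as $1/(\nu\theta)+\ell\theta/\nu\to0$.
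\end{lem}

\begin{proof}
Write $\Phi=\Phi_{\ell,m}$. The Jacobi equation \cite[(4.24.2)]{Sz} is equivalent to $(J\Phi')'=-J\omega^2\Phi$. On $[0,\theta]$ we have $\omega\simeq\nu$, whence
\begin{equation}\label{eq:Phider}
|\Phi'(t)|\lesssim\nu^2t .
\end{equation}
The function $u=J^{1/2}\Phi$ solves $u''+(\omega^2+O(t^{-2}))u=0$. So $\zeta=\nu^{k/2-1}(\omega^{1/2}u-i\omega^{-1/2}u')$ satisfies
\[
\zeta'=i\omega\zeta+O\bigl(|\omega'|/\omega+\nu^{-1}t^{-2}\bigr)|\zeta|.
\]
It follows that, for $1\leq M\leq\nu\theta$,
\[
\zeta(\theta)=\zeta(M/\nu)\exp\Bigl(i\int_{M/\nu}^\theta\omega+O\bigl(M^{-1}+\ell^2\theta^2/\nu^2\bigr)\Bigr).
\]
By \eqref{eq:Phider}, $\zeta(1/\nu)=O(1)$, so $\mathcal E$ is bounded.

Now fix $M$ and pass to the limit in the statement. By the differential equation, $t\mapsto\Phi(t/\nu)$ converges in $C^1([0,M])$ to the solution of $(t^{k-1}y')'=-t^{k-1}y$ with $y(0)=1$. This is a positive multiple of $t^{1-k/2}$ times the Bessel function of order $k/2-1$. Hence $\zeta(M/\nu)$ tends to $C_ke^{i(M-(k-1)\pi/4)}+O(1/M)$, while $\int_0^{M/\nu}\omega\to M$. It remains to let $M\to\infty$.
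\end{proof}

\section{Square function estimates}\label{s:square}

In this section $W$ is admissible. We prove two estimates, which give Proposition \ref{prp:key} for $\gamma\geq1/(k+1)$ and for $\gamma=1/(2d)$; the case $\gamma=0$ follows from orthogonality. The first uses the Stein--Tomas method.

\begin{lem}\label{lem:ST}
The following estimates hold.
\begin{enumerate}
\item If $\gamma=1/2-1/q\geq1/(k+1)$, then $\|Wf\|_{q,2}\lessapprox\lambda^{k\gamma}\Lambda^{-1/2}\|f\|_2$.
\item If $O\subseteq X$ is a ball of radius $t/\lambda$ with $t\geq1$, then $\|\one_OWf\|_2\lesssim(t/\Lambda)^{1/2}\|f\|_2$.
\end{enumerate}
\end{lem}

\begin{proof}
By Minkowski's inequality and orthogonality, it suffices to treat a single nonzero $W_j$. Take an even Schwartz function $H\geq0$ with $H\geq1$ on $[-1,1]$ and $\widehat H$ supported in $[-c,c]$, where $c$ is small. Let
\[
P=\bigl(H(r\sqrt\opL-j)+H(r\sqrt\opL+j)\bigr)\sum_{\ell\leq C_0\lambda/r}\Pi_\ell,\qquad\Psi=\psi(\sqrt\opL/\lambda),
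\]
where $\psi$ is smooth, real, even, equal to $1$ on $[1/8,8]$ and supported in $\{1/16\leq|\cdot|\leq16\}$. Then $W_jW_j^*\leq C\,\Psi P\Psi$.

The functions $\kk_\ell$ associated with $P$ vanish for $\theta>cr$, by finite propagation speed. If $\theta\leq cr$, $\ell\leq C_0\lambda/r$ and $\nu\geq\lambda/16$, then Lemma \ref{lem:WKB} gives
\begin{equation}\label{eq:decay}
|\Phi_{\ell,m}(\theta)|\lesssim(1+\lambda\theta)^{-(k-1)/2}.
\end{equation}
For $\nu<\lambda/16$ the multiplier of $P$ is $O(\Lambda^{-M})$ for all $M$. Summing by \eqref{eq:count} over intervals of length $1/r$, we obtain
\[
|\kk_\ell(\theta)|\lesssim\lambda^k\Lambda^{-1}(1+\lambda\theta)^{-(k-1)/2}.
\]
Let $P_i$ be the part of $P$ whose kernel is restricted to $2^i\leq1+\lambda\theta<2^{i+1}$. By \eqref{eq:zonal}, \eqref{eq:kernel} and \eqref{eq:decay},
\[
\|\Psi P_i\Psi\|_{L^1L^2\to L^\infty L^2}\lesssim\lambda^k\Lambda^{-1}2^{-i(k-1)/2},\qquad\|\Psi P_i\Psi\|_{L^2\to L^2}\lesssim\Lambda^{-1}2^i .
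\]
So the norm of $\Psi P_i\Psi$ from $L^{q'}L^2$ to $L^qL^2$ is $O(\lambda^{2k\gamma}\Lambda^{-1}2^{i(1-(k+1)\gamma)})$. Summation over $2^i\lesssim\Lambda$ proves (i).

For (ii), use the $L^2$ bound when $2^i\leq Ct$. For larger $i$, the kernel of $P_i$ vanishes for $\theta<2^{i-1}/\lambda$, and $\|P_i\|_{L^2\to L^2}\lesssim2^{ik}/\Lambda$ by Schur's test on $X$. Hence, by \eqref{eq:kernel}, $\one_O\Psi P_i\Psi\one_O$ has norm $O(2^{-i}/\Lambda)$.
\end{proof}

Part (i) and H\"older's inequality on $\Omega$ yield Proposition \ref{prp:key} for $\gamma\geq1/(k+1)$, as in the argument of Fefferman and Stein \cite{F}. Next we transfer Theorem \ref{thm:LS} to the round sphere; such a transfer is also made in \cite[Appendix A]{BRL}.

\begin{lem}\label{lem:LS}
$\|Wf\|_{q_d,2}\lessapprox\|f\|_{q_d,2}$.
\end{lem}

\begin{proof}
Let $q=q_d$. We first show that, uniformly in $0<t_0\leq\pi/2$,
\begin{equation}\label{eq:LSsphere}
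\frac1{t_0}\int_0^{t_0}\|\cos(tA)f\|_q^q\,dt\lesssim\|f\|_{L^q_\eps}^q .
\end{equation}
The analogue on $\R^d$, for bounded $t_0$, follows from Theorem \ref{thm:LS} by scaling and dyadic summation. Let $\vartheta$ be the Riemannian distance from a point of $\Sph$. The Penrose map
\[
(t,\vartheta)\mapsto(t',|x'|)=\frac{(\sin t,\sin\vartheta)}{\cos t+\cos\vartheta},
\]
which fixes the angular variables, turns a solution $u$ of $(\partial_t^2+A^2)u=0$ into the solution $(\cos t+\cos\vartheta)^{(d-1)/2}u$ of the Euclidean wave equation \cite[Appendix]{H}. It preserves evenness in time. It is a diffeomorphism near the compact set $\{|t|\leq\pi/2,\ |t|+\vartheta\leq2\}$, on which $|t'|\simeq|t|$, and this set contains the domain of dependence of $\{|t|\leq\pi/2,\ \vartheta\leq1/4\}$. Cutting off the data and covering $\Sph$ by finitely many caps, we obtain \eqref{eq:LSsphere}.

Split $W$ into $O(\log(2\lambda))$ parts, in each of which $\lambda+\ell\simeq a$ for some $a$, and put $t_*=ra/\lambda$. By \eqref{eq:eigen}, $d\nu/dA\simeq a/\lambda$ for fixed $\ell$ and $\nu\simeq\lambda$. If $\sum_j|c_j|^2=1$, then $\sum_jc_j\eta_{j,\ell}$, viewed as an even function $h$ of $A$, therefore satisfies $\|h\|_2^2+t_*^{-2}\|h'\|_2^2\lesssim1/t_*$. Write $h(A)$ in terms of $\cos(tA)$ and apply the Cauchy--Schwarz inequality. Taking the supremum over $(c_j)$, integrating over the orbit and summing over $\ell$, we get
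\[
|Wf|_G^2\lesssim\int_\R|\cos(tA)f|_G^2\,\frac{dt}{t_*(1+t^2/t_*^2)}.
\]
The parity of $A$ depends only on $\ell$, so $|\cos(tA)f|_G$ is even and $\pi$-periodic in $t$. Hence the right-hand side is dominated by a convex combination of means over intervals $[0,t_0]$ with $t_0\leq\pi/2$. We may first apply to $f$ a smooth cutoff to $A\lesssim\lambda^2$, which does not change $Wf$. Jensen's inequality and the $L^qL^2$ version of \eqref{eq:LSsphere} then conclude the proof.
\end{proof}

\section{Euclidean estimates}\label{s:eucl}

In this section $q=q_k$, and functions on $\R^k$ take values in a finite-dimensional Hilbert space $\KK=\bigoplus_j\KK_j$. A radius $\rr_j\in[1/9,9]$ is attached to each summand. No constant depends on these data.

We begin with a reverse square function estimate. Scalar estimates of this kind were derived from the work \cite{OAI} by Temur \cite{Te}. We need a vector-valued version with varying radii, and prove it by means of the following inequality of Carbery, Iliopoulou and Wang \cite[Theorem 1.2]{CIW}: if $dS$ is surface measure on the unit sphere of $\R^k$ and $E\subseteq\R^k$, then
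\begin{equation}\label{eq:CIW}
\int_{E\cap\Ball_R}|\widehat{g\,dS}|^2\leq C_\eps R^\eps\sup_{T}|E\cap T|^{2/(k+1)}\int|g|^2\,dS,
\end{equation}
where $T$ ranges over the tubes of length $R$ and radius $R^{1/2}$.

\begin{lem}\label{lem:RSF}
Let $R$ be large, and let $v=\sum_iv^i$ be a finite sum of $L^2$ functions. Suppose that, for each $j$, $\widehat{v_j}$ is supported where $||\xi|-\rr_j|\leq1/R$, and that the $R^{-1/2}$-neighbourhoods of the supports of the $\widehat{v^i_j}$ overlap at most $N$ times. Then
\[
\|v\|_q\leq C_\eps R^\eps N^{1/2}\Bigl\|\Bigl(\sum_i|v^i|^2\Bigr)^{1/2}\Bigr\|_q .
\]
\end{lem}

\begin{proof}
Let $P$ act on the $j$th component as the Fourier multiplier $\eta(R(|\xi|-\rr_j))$, where $\eta\in C_c^\infty$ is real and equals $1$ on $[-1,1]$. Then $Pv=v$ and
\[
|Pg|^2\lesssim R^{-1}\int|\widehat\eta(t/R)|\,|e^{it|D|}g|^2\,dt .
\]
So Theorem \ref{thm:LS}, rescaled and extended to $\KK$-valued functions, gives $\|P\|_{L^u\to L^u}\leq C_{\eps'}R^{\eps'}$ for $2\leq u\leq q$ and all $\eps'>0$.

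Tile $\R^k$ by cubes of side $R^{1/2}$, and let $v^\natural$ be equal on each cube to the quadratic mean of $|v|$ there. Fix $\delta>0$ and $2<u<q$. The set $E=\{|v|>R^\delta v^\natural\}$ has density at most $R^{-2\delta}$ in each cube. Hence \eqref{eq:CIW}, polar coordinates and localisation to balls of radius $R$ give
\[
\|P\one_E\|_{L^2\to L^2}=\|\one_EP\|_{L^2\to L^2}\lesssim R^{-\delta/(k+1)}.
\]
Interpolating with the $L^q$ bound, we find that $\|P\one_E\|_{L^u\to L^u}\leq1/2$ for large $R$. Since $v=P\one_Ev+P\one_{E^c}v$, it follows that
\[
\|v\|_u\leq2\|P\one_{E^c}v\|_u\lesssim R^{2\delta}\|v^\natural\|_u\lesssim R^{2\delta}N^{1/2}\Bigl\|\Bigl(\sum_i|v^i|^2\Bigr)^{1/2}\Bigr\|_u,
\]
the last step being local $L^2$ orthogonality.

Apply this to the products of $v$ with Schwartz functions adapted to cubes of side $R$ and with spectrum in $\Ball_{1/R}$. Bernstein's inequality on the left and H\"older's inequality on the right replace $u$ by $q$, at the cost of $R^{k(1/u-1/q)}$. Sum over the cubes, and take $\delta$ and $q-u$ small.
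\end{proof}

Now let $\lambda^{10\eps}\leq\rho\leq\lambda$ and $R=\rho^2$, and let $\TT$ be a maximal $\rho^{-1}$-separated set of unit vectors in $\R^k$. For $\tau\in\TT$, let $S_\tau$ be the orthogonal projection of $L^2(\R^k;\KK)$ that restricts the Fourier transform of the $j$th component to
\[
\{\xi:|\xi-\rr_j\tau|\leq\lambda^\eps/\rho,\ ||\xi|-\rr_j|\leq\lambda^{3\eps}/R\}.
\]
Suppose that $U_\tau(z)$, for $z\in\Ball_{10R}$, are unitary operators on $\KK$ that preserve each $\KK_j$ and satisfy
\begin{equation}\label{eq:gauge}
\|\partial^\alpha(U_{\tau'}^{-1}U_\tau)\|\leq C_\alpha(|\tau-\tau'|/\rho)^{|\alpha|}\qquad(|\alpha|\geq1).
\end{equation}

\begin{lem}\label{lem:twist}
Suppose that $v_\tau=S_\tau v_\tau$ for all $\tau\in\TT$, and let $\vv=(\sum_\tau|v_\tau|^2)^{1/2}$.
\begin{enumerate}
\item $\|\sum_\tau U_\tau v_\tau\|_{L^q(\Ball_R)}\lessapprox\|\vv\|_q$.
\item If $\|v_\tau\|_2^2\leq aR$ for all $\tau$, and $2\leq u\leq q$, then, up to a negligible multiple of $a^{q/2}$,
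\[
\|\vv\|_q^q\lessapprox(a\rho^{1-k})^{(q-u)/2}\,\|\vv\|_u^u .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i). Let $\chi$ be a bump function adapted to $\Ball_{2R}$ and equal to $1$ on $\Ball_R$. For dyadic $l\in[1,\rho]$ and dyadic cubes $Q$ of side $1/l$ that meet $\TT$, put
\[
w_Q=\chi\sum_{\tau\in Q}U_\tau v_\tau,\qquad\mathcal N(l)=\Bigl\|\Bigl(\sum_Q|w_Q|^2\Bigr)^{1/2}\Bigr\|_q,
\]
and let $U_Q$ be one of the $U_\tau$ with $\tau\in Q$. By \eqref{eq:gauge}, for $\tau\in Q$ the Fourier transform of $\chi U_Q^{-1}U_\tau$ is negligible outside the ball of radius $\lambda^\eps/(l\rho)$. So, up to a negligible error, the function $(U_Q^{-1}w_Q)_Q$, with values in a sum of copies of $\KK$, satisfies the first support condition of Lemma \ref{lem:RSF} with $\lambda^{-4\eps}l\rho$ in place of $R$.

Split this function according to the dyadic subcubes $Q'$ of side $1/l'$, where $l'\simeq(l\rho)^{1/2}$ and $l\leq l'\leq\rho$. The pieces have modulus $|w_{Q'}|$ and satisfy the second condition with $N\lessapprox1$. Hence $\mathcal N(l)\lessapprox\mathcal N(l')$, up to a negligible multiple of $\|\vv\|_q$, and the loss is $\lambda^{C\eps}$. Starting from $l=1$, after $O(\log(1/\eps))$ steps we reach $l\gtrsim\rho^{1-\eps}$. For such $l$, the Cauchy--Schwarz inequality gives $\mathcal N(l)\lessapprox\|\vv\|_q$.

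(ii). Let $T_\tau$ be the tube of length $R$, radius $\rho$ and direction $\tau$ centred at $0$, and let
\[
h=\sum_\tau|v_\tau|^2*\one_{T_\tau}/|T_\tau| .
\]
The spectrum of $|v_\tau|^2$ lies in a box centred at $0$, of side $C\lambda^{3\eps}/R$ in the direction $\tau$ and $C\lambda^\eps/\rho$ in the others. Therefore $\|\vv\|_q^2\lessapprox\|h\|_{q/2}$. The function $h$ is a superposition of indicator functions of tubes, with total weight at most $b\simeq a\rho^{1-k}$ in each direction.

Theorem \ref{thm:LS} implies the Bochner--Riesz conjecture, and hence that the Kakeya and Nikodym maximal operators have $L^k$ norm $\lessapprox1$ (see \cite{T}). As $q/2$ is the dual exponent of $k$, duality gives
\[
\|h\|_{q/2}^{q/2}\lessapprox b^{q/2-1}\|h\|_1,\qquad\|h\|_{u/2}\lessapprox\|\vv\|_u^2 .
\]
By the first inequality, there is $b'\lessapprox b$ such that the set $E=\{h>b'\}$ satisfies $\int_Eh\leq\|h\|_1/4$. Write $h=h'+h''$, where $h''$ comes from the tubes having at least half of their volume in $E$. Then $\|h''\|_1\leq\|h\|_1/2$. If $g\geq0$ and $g^*$ is its uncentred Nikodym maximal function, then $\int h'g\leq2\int_{E^c}hg^*$. Hence
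\[
\|h'\|_{q/2}^{q/2}\lessapprox\int_{E^c}h^{q/2}\lessapprox b^{(q-u)/2}\|\vv\|_u^u .
\]
Repeat the argument with $h''\leq h$ in place of $h$. For any $M$, after $O(\log\lambda)$ steps the remainder has integral at most $\lambda^{-M}\|h\|_1$, and the Kakeya bound disposes of it.
\end{proof}

\section{Beyond the Stein--Tomas range}\label{s:beyond}

We now complete the proof of Proposition \ref{prp:key}. By Section \ref{s:square} and interpolation, only the case $n\geq3$, $\gamma=1/(2k-6)$ remains. We may assume that $Kr\leq2$, that $\lambda$ is large and that $\Lambda\geq\lambda^{40\eps}$; for smaller $\Lambda$, Lemma \ref{lem:ST}(i) with $q=\infty$ suffices.

In this section inputs are measured with $\sigma'=(Kr)^{-k}\sigma$ and outputs with $\mu=\lambda^k\sigma$. Put $\WW=K^{-k/2}\Lambda^{(1-k)/2}W$. Then $\sigma'(\Omega)\lesssim1$, and Lemmas \ref{lem:ST} and \ref{lem:LS} give
\begin{gather}
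\|\WW f\|_{\infty,2}\lessapprox\|f\|_2,\qquad\|\one_O\WW f\|_2\lesssim t^{1/2}\|f\|_2,\label{eq:energy}\\
\|\WW f\|_{q_d,2}\lessapprox\Lambda^{3/(2d)}\|f\|_{q_d,2},\label{eq:qd}
\end{gather}
where $O$ is any ball of radius $t/\lambda\geq1/\lambda$. It suffices to prove that, for $f$ supported in $\Omega$,
\begin{equation}\label{eq:goal}
\|\one_\Omega\WW f\|_{q_{k-3},2}\lessapprox\|f\|_{q_{k-3},2}.
\end{equation}

Let $\lambda^{10\eps}\leq\rho\leq\Lambda^{1/3}$ and $R=\rho^2$. Any point of $\Sph$ can be moved to $(1,0)$ by $\mathrm{Sp}(n)$. The \emph{chart} centred there is
\[
x=c\,\mathsf s(z),\qquad\mathsf s(z)=\bigl(\sqrt{1-|z/\lambda|^2},\,z/\lambda\bigr),\qquad c\in G,\quad z\in\Ball_{10R}\subseteq\Quat^{n-1}=\R^k,
\]
and in it $d\mu\simeq dz\,dc$. We view $\WW_jf$ as a function of $z$ with values in a copy $\KK_j$ of the space of spherical harmonics on $G$ of degree at most $C_0\lambda/r=C_0\lambda^2/\Lambda$, and we set $\rr_j=j/\Lambda$. For $Y\in\Im\Quat$, the generator $\partial_Y$ of right translation by $\exp(tY)$ has norm $O(|Y|\lambda^2/\Lambda)$ on $\KK_j$.

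The horizontal lift of the derivative along $e\in\R^k$ is
\[
\nabla_e=e\cdot\nabla_z-\partial_{Y_e(z)},\qquad Y_e=\langle e\cdot\nabla_z\mathsf s,\mathsf s\rangle=\lambda^{-2}\Im\langle e,z\rangle .
\]
In terms of coordinate directions, $\lambda^{-2}\opL=-\mathsf h^{-1}\sum_{\alpha,\beta}\nabla_\alpha\,\mathsf h\,\mathsf h^{\alpha\beta}\nabla_\beta$, where $\mathsf h-1$ and $\mathsf h^{\alpha\beta}-\delta^{\alpha\beta}$ are smooth scalar functions of $z/\lambda$ that vanish to second order at $0$.

For $\tau\in\TT$, let $U_\tau(z)^{-1}$ be right translation by
\[
c_\tau(z)=\exp\bigl(-(\tau\cdot z)\,Y_\tau(z)\bigr).
\]
Applying $U_\tau^{-1}$ amounts to replacing $\mathsf s$ by $c_\tau\mathsf s$, and so $Y_e$ by $(e\cdot\nabla c_\tau)\overline{c_\tau}+c_\tau Y_e\overline{c_\tau}$. This vanishes for $e=\tau$, since $Y_\tau$ is constant in the direction $\tau$. For $|\alpha|\geq1$ we have
\[
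|\partial^\alpha c_\tau|\lesssim\lambda^{-2}R^{2-|\alpha|},\qquad|\partial^\alpha(c_{\tau'}\overline{c_\tau})|\lesssim|\tau-\tau'|\,\lambda^{-2}R^{2-|\alpha|}.
\]
Because $\Lambda\geq\rho^3$, it follows that $\|\partial^\alpha U_\tau\|\lesssim\rho^{-|\alpha|}$ and that \eqref{eq:gauge} holds.

Partition $\{1/10\leq|\xi|\leq10\}$ into sectors of aperture $O(1/\rho)$ about the directions $\tau$. Convolve their indicator functions with $\rho^k\varphi(\rho\,\cdot)$, where $\varphi\geq0$ is a Schwartz function with integral $1$ and spectrum in $\Ball_1$. The resulting multipliers $\chi_\tau\geq0$ have sum at most $1$, and their kernels are supported in $\Ball_\rho$. Let $\chi$ be a bump function adapted to $\Ball_{3R}$ and equal to $1$ on $\Ball_{2R}$. Given $f\in L^2$, put
\[
w=\chi\,\WW f,\qquad w_\tau=\chi_\tau(D)w,\qquad v_\tau=U_\tau^{-1}w_\tau,\qquad\vv=\Bigl(\sum_\tau|v_\tau|^2\Bigr)^{1/2}.
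\]

\begin{lem}\label{lem:freq}
The following hold up to errors that are negligible in $L^2\cap L^\infty$.
\begin{enumerate}
\item If $\chi_0$ is a bump function adapted to a ball in $\Ball_{6R}$ of radius at least $\rho$, then the spectrum of $\chi_0\WW_jf$ lies in $\{||\xi|-\rr_j|\leq\lambda^{\eps/2}/\rho\}$.
\item $w=\sum_\tau U_\tau v_\tau$, $v_\tau=S_\tau v_\tau$, and $\|\vv\|_u\lessapprox\|w\|_u$ for $u\geq2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\PP=\lambda^{-2}\opL-\rr_j^2$ and $\PP_0=|D|^2-\rr_j^2$. By admissibility, $\|(\Lambda\PP)^i\WW_jf\|_2\leq C_i\lambda^C\|f\|_2$ for all $i$, with $C$ independent of $i$. In the chart $\PP$ is uniformly elliptic, so the same bound holds on $\Ball_{9R}$ for all $z$-derivatives of these functions. In particular it is enough to estimate errors in $L^2$.

We use the following observation. Let $\mathcal D$ be an algebra of differential operators that contains $\chi_0$ and $t(\PP-\PP_0)$ and is stable under commutation with $t\PP_0$. Then, by induction on $i$,
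\begin{equation}\label{eq:algebra}
(t\PP_0)^i\chi_0=\sum_{i'\leq i}Q_{i,i'}\,(t\PP)^{i'},
\end{equation}
where $Q_{i,i'}\in\mathcal D$ has order at most $2i$ and coefficients supported in the support of $\chi_0$.

(i). The terms $\partial_{Y_e}$ are $O(R/\Lambda)=O(1/\rho)$, and $R^2/\lambda^2\leq1/R$. So \eqref{eq:algebra} applies with $t=\rho$ and the operators whose coefficients $b$ satisfy $\|\partial^\alpha b\|\lesssim\rho^{-|\alpha|}$. Hence $\|(\rho\PP_0)^i\chi_0\WW_jf\|_2\leq C_i\lambda^C\|f\|_2$ for all $i$, which proves (i).

(ii). The first identity follows from (i). By (i) and the bounds on $U_\tau$, the spectrum of the $j$th component of $v_\tau$ lies within $\lambda^\eps/\rho$ of $\xi_0=\rr_j\tau$. Now $v_\tau$ is a superposition, of total weight at most $\lambda^C$, of the functions $U_\tau^{-1}w(\cdot-h)$ with $|h|\leq\rho$. Conjugate $\PP$ by the translation by $h$ and then by $U_\tau^{-1}$. The new terms $\partial_{Y_e}$ are still $O(1/\rho)$, while
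\[
Y_\tau=-\lambda^{-2}c_\tau\,\Im\langle\tau,h\rangle\,\overline{c_\tau},
\]
so that $\partial_{Y_\tau}$ is $O(\rho/\Lambda)=O(1/R)$. Each derivative improves these bounds by $1/R$. Hence $R(\PP-\PP_0)$ belongs to the algebra of the operators
\[
\sum_\beta b_\beta(z)\,(\rho(D-\xi_0))^\beta,\qquad\|\partial^\alpha b_\beta\|\lesssim R^{-|\alpha|},
\]
which is stable under commutation with $R\PP_0$. Apply \eqref{eq:algebra} with $t=R$ and $\chi_0=\chi(\cdot-h)$, and move the derivatives in $Q_{i,i'}$ to the left. On $\Ball(\xi_0,\lambda^\eps/\rho)$, the Fourier transform of $(R\PP_0)^iU_\tau^{-1}w_j(\cdot-h)$ then has $L^2$ norm $O(\lambda^{C+2i\eps})\|f\|_2$. Since $i$ is arbitrary, the frequencies with $||\xi|-\rr_j|>\lambda^{3\eps}/R$ are negligible.

Finally, $w_\tau(z)$ does not change if $w$ is multiplied by a bump function adapted to $\Ball(z,2\rho)$ and equal to $1$ on $\Ball(z,\rho)$. The integral of $\chi_\tau$ over each shell in (i) is $\lessapprox\rho^{-k}$. So the Cauchy--Schwarz inequality gives $\vv(z)^2\lessapprox\rho^{-k}\int_{\Ball(z,2\rho)}|w|^2$, and the last claim follows.
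\end{proof}

The kernels of $\WW_j$ and $\WW_j\WW_{j'}^*$ are functions of $\langle x,y\rangle$, bounded by $\lambda^C$. This fact alone confines their frequencies to a neighbourhood of a four-dimensional space.

\begin{lem}\label{lem:line}
Let $y=(y_1,y')\in\Sph$ and $L=\lambda|y'|$, and suppose that $\Ball(z_0,t)\subseteq\Ball_{10R}\cap\Ball_{L/C}$, with $C$ large and $t\geq1$. There is a four-dimensional subspace $V(z_0,y)$ of $\R^k$ with the following property. If $\chi_0$ is a bump function adapted to $\Ball(z_0,t)$ and $H$ is a bounded function on $\Quat$, then the Fourier transform of $\chi_0(z)H(\langle\mathsf s(z),y\rangle)$ is negligible where
\[
|\xi|\leq20,\qquad\dist(\xi,V(z_0,y))\geq Ct/L+\lambda^\eps/t .
\]
Moreover $V(0,y)=\Quat y'$, and $V(z_0,y)$ turns by $O(t/L)$ when $y$ moves by $O(t/\lambda)$ in $X$.
\end{lem}

\begin{proof}
We have $\langle\mathsf s(z),y\rangle=\overline{y_1}+\lambda^{-1}\langle\tilde z,y'\rangle$, where
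\[
\tilde z=z+\lambda\bigl(\sqrt{1-|z/\lambda|^2}-1\bigr)\,\overline{y_1}\,y'/|y'|^2 .
\]
The derivative of $z\mapsto\tilde z$ is $I+O(|z|/L)$, and its derivatives of order $i\geq2$ are $O(L^{-1}\lambda^{2-i})$. Let $V(z_0,y)$ be the image of $\Quat y'$ under the transpose of the derivative at $z_0$. It depends only on the orbit of $y$ and has the last two properties.

Use $\tilde z$ as the variable of integration. The factor $H$ is constant in the directions orthogonal to $\Quat y'$. In one of these directions the derivative of the phase $\xi\cdot z$ has size $\gtrsim\dist(\xi,V(z_0,y))$ throughout the ball. Each integration by parts in that direction gains $\lambda^{-\eps}$.
\end{proof}

Call $b$ an \emph{atom at $x\in X$} if, in some chart where $x$ has coordinate $z_0\in\Ball_R$, we have $b\,d\mu=\sum_{\tau\in\TT'}\check\chi_\tau(z-z_0)\,e\,dz$, for a subset $\TT'\subseteq\TT$ and a unit vector $e\in\KK$.

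\begin{lem}\label{lem:direction}
The following estimates hold.
\begin{enumerate}
\item If $|f|_G\leq\one_\Omega$ and the chart is centred in $\Omega$, then $\|w_\tau\|_2^2\lessapprox\rho^{4-k}R$.
\item If $b,b'$ are atoms at $x,x'$, and $\theta(x,x')\geq C_1R/\lambda$ with $C_1$ large, then $|\langle\WW^*b,\WW^*b'\rangle|\lessapprox\rho^{4-k}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). Apply Lemma \ref{lem:line} with $z_0=0$ and $t=3R$. A point $y\in\Omega$ contributes negligibly to $w_\tau$ unless $\dist(\tau,\Quat y')\lesssim R/L+\lambda^\eps/\rho$. Since $|y'|\leq2Kr$ and $R/\lambda\leq r/\rho$, this condition implies that
\[
\dist(y',\Quat\tau)=|y'|\dist(\tau,\Quat y')\lessapprox Kr/\rho .
\]
The set of such $y\in\Omega$ has $\sigma'$-measure $\lessapprox\rho^{4-k}$. Restrict $f$ to this set and use \eqref{eq:energy}.

(ii). Work in the chart of $b$, identifying $b$ with its density with respect to $dz$. Let $\chi_0$ be adapted to $\Ball(z_0,2\rho)$ and equal to $1$ on the support of $b$. By Lemmas \ref{lem:freq}(i) and \ref{lem:line}, up to a negligible error, the spectrum of $\chi_0\WW_j\WW^*b'$ lies in
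\[
\Xi_j=\{||\xi|-\rr_j|\leq\lambda^\eps/\rho,\ \dist(\xi,V(z_0,x'))\leq C\lambda^\eps/\rho\}.
\]
So in the inner product we may replace $b$ by $\tilde b=(\chi_0\one_{\Xi_j}(D)b_j)_j$. As $|\Xi_j|\lessapprox\rho^{3-k}$, we have $\|\tilde b\|_2^2\lessapprox\rho^{3-k}$. The function $\tilde b$ is still supported within $O(\rho/\lambda)$ of $x$, so we may then replace $b'$ by $\tilde b'$ in the same way. By \eqref{eq:energy} and duality, $\|\WW^*\tilde b\|_2^2\lesssim\rho\|\tilde b\|_2^2\lessapprox\rho^{4-k}$, and likewise for $\tilde b'$.
\end{proof}

The last case of the next proof passes from small balls to large ones by almost orthogonality, in the spirit of Tao's $\eps$-removal argument \cite{T}.

\begin{proof}[Proof of Proposition \ref{prp:key}]
Let $|f|_G\leq\one_{E'}$ and $|g|_G\leq\one_E$, where $E,E'\subseteq\Omega$ and $g$ takes values in $\KK$ on each orbit. Put
\[
Z=\frac{\mu(E)}{\sigma'(E')},\qquad I=\frac{|\langle\WW f,g\rangle|}{(\mu(E)\,\sigma'(E'))^{1/2}}.
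\]
The kernel of $\WW$ and $\mu(\Omega)$ are bounded by powers of $\lambda$. Hence, by decomposition into level sets, \eqref{eq:goal} reduces to the estimate
\begin{equation}\label{eq:restricted}
I\lessapprox Z^{1/(2k-6)}
\end{equation}
for sets of measure at least $\lambda^{-C}$. For such sets negligible errors may be ignored. We distinguish three cases according to the size of $\rho_0=Z^{1/(k-3)}$.

If $\rho_0\leq\lambda^{10\eps}$, then \eqref{eq:energy} gives $I\lessapprox\mu(E)^{1/2}\lesssim Z^{1/2}$, which suffices.

Suppose that $\rho_0\geq\Lambda^{1/3}$, and take $\rho=\Lambda^{1/3}$. Cover $\Omega$ by balls of radius $R/\lambda$ whose centres lie in $\Omega$ and are $R/\lambda$-separated. In each of the corresponding charts, Lemmas \ref{lem:twist}, \ref{lem:freq} and \ref{lem:direction}(i) give
\[
\|w\|_{L^{q_k}(\Ball_R)}^{q_k}\lessapprox(\rho^{5-2k})^{(q_k-q_d)/2}\,\|w\|_{q_d}^{q_d}.
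\]
Here $(q_k-q_d)/2=3/((k-1)(k+2))$, while $\|\WW f\|_{q_d,2}^{q_d}\lessapprox\rho^{9/(k+2)}\sigma'(E')$ by \eqref{eq:qd}. Summing over the charts, we get
\[
\|\one_\Omega\WW f\|_{q_k,2}^{q_k}\lessapprox\rho^{3/(k-1)}\sigma'(E').
\]
By H\"older's inequality, $I\lessapprox(\rho^3Z)^{1/(2k)}\leq\rho_0^{1/2}$, which is \eqref{eq:restricted}.

In the remaining case, take $\rho=\rho_0$ and cover $\Omega$ as before. Partition $E$ into sets $E_i$ contained in the balls of the covering, and write $g\one_{E_i}\,d\mu=g_i\,dz$ in the $i$th chart. Put
\[
e_{i,\tau}=R^{1/2}\|S_\tau U_\tau^{-1}g_i\|_2 .
\]
Suppose that $e_{i,\tau}>t$ for exactly $N$ directions $\tau$. For these, let $v_\tau$ be the positive multiple of $S_\tau U_\tau^{-1}g_i$ of norm $R^{1/2}$, and let $v_\tau=0$ otherwise. With $p=q_k'$, Lemma \ref{lem:twist} for $a=1$ and $u=2$ yields
\[
tN\leq\Bigl\langle\sum_\tau U_\tau v_\tau,g_i\Bigr\rangle\lessapprox(\rho N)^{1/q_k}\mu(E_i)^{1/p}.
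\]
Thus $N\lessapprox t^{-p}\rho^{p-1}\mu(E_i)$. Let $\TT_i=\{\tau:e_{i,\tau}\leq\rho\}$. Since $1<p<2$, we deduce that
\begin{equation}\label{eq:heavylight}
\sum_{\tau\notin\TT_i}e_{i,\tau}\lessapprox\mu(E_i),\qquad\sum_{\tau\in\TT_i}e_{i,\tau}^2\lessapprox\rho\,\mu(E_i).
\end{equation}

By Lemma \ref{lem:freq}(ii), for any input in $L^2$ the associated functions $w_\tau$ satisfy
\begin{equation}\label{eq:pair}
|\langle w_\tau,g_i\rangle|\leq R^{-1/2}\|w_\tau\|_2\,e_{i,\tau}.
\end{equation}
Define $g_i^\circ$ by $g_i^\circ\,d\mu=\sum_{\tau\in\TT_i}\chi_\tau(D)g_i\,dz$. From \eqref{eq:pair}, \eqref{eq:heavylight} and \eqref{eq:energy} we obtain $\|\WW^*g_i^\circ\|_2^2\lessapprox\rho\,\mu(E_i)$. Moreover $g_i^\circ$ is a superposition of atoms at points of $E_i$, of total weight at most $\mu(E_i)$. Each ball of the covering is within $C_1R/\lambda$ of only $O(1)$ others, and Lemma \ref{lem:direction}(ii) applies to all other pairs. Therefore
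\[
\Bigl\|\sum_i\WW^*g_i^\circ\Bigr\|_2^2\lessapprox\rho\,\mu(E)+\rho^{4-k}\mu(E)^2\lesssim\rho\,\mu(E),
\]
because $\mu(E)\lesssim Z=\rho^{k-3}$. For the directions $\tau\notin\TT_i$ we use \eqref{eq:pair}, \eqref{eq:heavylight} and Lemma \ref{lem:direction}(i). Altogether,
\[
|\langle\WW f,g\rangle|\lessapprox\bigl(\rho\,\mu(E)\,\sigma'(E')\bigr)^{1/2}+\rho^{(4-k)/2}\mu(E).
\]
So $I\lessapprox\rho^{1/2}+\rho^{(4-k)/2}Z^{1/2}=2\rho^{1/2}$, and \eqref{eq:restricted} is proved.
\end{proof}

\section{The multiplier theorem}\label{s:mult}

We now return to ordinary $L^p$ norms and prove Theorem \ref{thm:main}. Let $1<p<2$ and $\gamma=1/p-1/2$. Fix a smooth even function $\psi$, equal to $1$ on $[1/3,3]$ and supported in $\{1/4\leq|\cdot|\leq4\}$.

\begin{lem}\label{lem:single}
Let $\lambda\geq1$ and $T\geq2$, and let $H\in L^2(\R)$ be even, with $\widehat H$ supported in $[-T,T]$. Then, for all $\eps>0$,
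\[
\|(\psi H)(\sqrt\opL/\lambda)\|_{L^p\to L^p}\leq C_\eps(\lambda T)^\eps\,T^{\varsigma(\gamma)}\|H\|_2 .
\]
\end{lem}

\begin{proof}
Assume that $\|H\|_2=1$. Let $a_0=\max\{\lambda,\lambda^2/T\}$, and take a dyadic partition of unity $1=\sum_{a\in2^\N a_0}\beta_a(B/a)$. Here $\beta_a$ is even, is supported in $[-2,2]$, and vanishes on $[-1/2,1/2]$ if $a>a_0$. Since $\nu^2\geq k\ell$, only the $O(\log T)$ values $a\lesssim\lambda^2$ matter. Fix one of them, and put
\[
S=(\psi H)(\sqrt\opL/\lambda)\,\beta_a(B/a),\qquad r=\max\{\lambda/a,1/\lambda\}.
\]
Then $r\simeq\lambda/a$ and $\Lambda=\lambda r\leq T$. If $a=\lambda^2/T$, then $\Lambda=T$. In all other cases $A\simeq a$ on the relevant part of the spectrum, so for fixed $\ell$ the numbers $\nu_{\ell,m}\simeq\lambda$ are separated by $\gtrsim1/r$.

We first estimate $S$ in mixed norms. Let $c_j$ be the supremum of $|H|+|H'|/T$ on $[(j-1)/\Lambda,(j+1)/\Lambda]$. By the Plancherel--P\'olya inequality, $\sum_jc_j^2\lesssim T$. We can write $S=\sum_jc_jW_j$ with $W$ admissible. If $\Lambda=T$, this follows from a smooth partition of unity. Otherwise, assign each $\nu_{\ell,m}$ to the nearest point $j/r$, and interpolate the values of the multiplier by bump functions of width $c/r$. The same applies to $S^*$. Since $\varsigma(\gamma)\geq3\gamma+1/2$, Proposition \ref{prp:key} and duality give
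\begin{equation}\label{eq:mixed}
\|\one_\Omega S\one_\Omega\|_{L^pL^2\to L^pL^2}\lesssim\lambda^\eps K^k\,T^{\varsigma(\gamma)-3\gamma}
\end{equation}
for every ball $\Omega\subseteq X$ of radius $Kr$, $K\geq1$.

Next we localise the kernel. Take $K=T^\eps$ and $b=K^2T/a$, so that $b\gtrsim(Kr)^2$, and define the boxes
\[
Q_t(x)=\{y\in\Sph:\theta(x,y)\leq tKr,\ |1-\langle x,y\rangle|\leq tb\}.
\]
We claim that $S=S'+S''$, where $\|S''\|_{L^p\to L^p}\lesssim1$ and the kernel of $S'$ is supported where $y\in Q_C(x)$.

If $a=\lambda>\lambda^2/T$, then $Q_C(x)=\Sph$ and there is nothing to prove. Otherwise $S=\mathsf M(\sqrt\opL/\lambda,B/a)$, for a function $\mathsf M$ that is even in each variable, is supported in a fixed compact set, and satisfies
\[
|\partial_1^i\partial_2^{i'}\mathsf M|\lesssim T^{1/2}\Lambda^iT^{i'}\qquad(i,i'\in\N).
\]
This is clear when $a=\lambda^2/T$. When $a>a_0$, define $u_m(v)=\nu_{av-1,m}/\lambda$ by \eqref{eq:eigen}. In $[1/5,5]$ these numbers are separated by $\gtrsim1/\Lambda$ and have bounded derivatives in $v\in[1/2,2]$. So, for $u,v>0$, we may take
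\[
\mathsf M(u,v)=\beta_a(v)\sum_m(\psi H)(u_m(v))\,\eta\bigl(C\Lambda(u-u_m(v))\bigr),
\]
where $\eta\in C_c^\infty((-1,1))$ and $\eta(0)=1$.

By Fourier inversion, $S$ is an integral of the operators $\cos(t\sqrt\opL/\lambda)\cos(t'B/a)$ against $\widehat{\mathsf M}(t,t')$. Let $S'$ be its smooth truncation to $|t|\leq K\Lambda$, $|t'|\leq K^2T$. Finite propagation speed, for $\opL$ and along the orbits, gives the support property. The multiplier of $S''$ has bounded Schwartz seminorms, so the claim follows.

For fixed $t\geq1$ we have $\sigma(Q_t(x))\simeq\min\{1,Kr\}^k\min\{1,b\}^3$, and both $\theta$ and $|1-\langle\cdot,\cdot\rangle|$ satisfy quasi-triangle inequalities. Hence $\Sph$ can be covered by boxes $Q_1(x)$ whose fixed enlargements have bounded overlap. By the claim, it is enough to estimate $Sf$ on $Q_C(x)$ for $f$ supported in $Q_1(x)$.

The box $Q_C(x)$ lies in a ball $\Omega\subseteq X$ of radius $CKr$ and meets each orbit in a set of measure $O(b^3)$. Let $\tilde\beta\in C_c^\infty$ be even and equal to $1$ on $[-2,2]$; then $\tilde\beta(B/a)f$ is supported in $\Omega$. By H\"older's inequality on the orbits, \eqref{eq:mixed} and \eqref{eq:bernstein},
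\[
\|Sf\|_{L^p(Q_C(x))}\lesssim b^{3\gamma}\|\one_\Omega S\tilde\beta(B/a)f\|_{p,2}\lesssim\lambda^\eps K^k(ab)^{3\gamma}T^{\varsigma(\gamma)-3\gamma}\|f\|_p .
\]
Since $ab=K^2T$ and $\eps$ is arbitrary, the lemma follows.
\end{proof}

The factor $\lambda^\eps$ can be removed, because at all sufficiently small scales the sphere looks almost the same.

\begin{lem}\label{lem:uniform}
Let $s>\varsigma(\gamma)$. Let $F$ be even and supported in $\{1/2\leq|\cdot|\leq2\}$, with $\|F\|_{L^2_s}\leq1$. Let $F=\sum_{T=2,4,\dots}F_T$ be its Littlewood--Paley decomposition, with $\widehat{F_T}$ supported in $[-T,T]$. Then, for some $\delta>0$ independent of $F$,
\[
\sup_{\lambda\geq1}\|(\psi F_T)(\sqrt\opL/\lambda)\|_{L^p\to L^p}\lesssim T^{-\delta}.
\]
\end{lem}

\begin{proof}
The Schwartz seminorms of $(1-\psi)F_T$ are $O(T^{-1})$, so the factor $\psi$ may be inserted or removed at will. As $\|F_T\|_2\lesssim T^{-s}$, Lemma \ref{lem:single} gives the result for $\lambda\leq\lambda_0=C_2T^{C_2}$, for any fixed $C_2$.

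Let $\lambda\geq\lambda_0$, $r=T/\lambda$ and $r_0=T/\lambda_0$. Use the coordinates
\[
(z,u)\mapsto\exp(r^2u)\,\bigl(\sqrt{1-r^2|z|^2},\,rz\bigr)
\]
on a fixed large ball of $\Quat^{n-1}\times\Im\Quat$. The coefficients of $L_r=r^2\opL$ and of $r^4\Gamma$, and the density of $r^{-4n-2}\sigma$, are smooth in $(r,z,u)$ up to $r=0$. The density is bounded below, and $L_r+r^4\Gamma$ is uniformly elliptic. Since $\Gamma\leq\opL^2$, the local $L^2_{2i}$ norm of a function $f$ is $O(\|(1+L_r)^{2i}f\|_2)$, uniformly in $r$.

Let $V_r$ be the operator $F_T(\sqrt{L_r}/T)$ preceded by a fixed smooth cutoff, equal to $1$ near the origin. It is a superposition of the operators $\cos(t\sqrt{L_r})$ with $|t|\leq1$, so its outputs are supported in a fixed compact set. By finite propagation speed and the homogeneity of $\Sph$,
\[
\|V_r\|_{L^p\to L^p}\simeq\|F_T(\sqrt\opL/\lambda)\|_{L^p\to L^p}.
\]
After the cutoff, $\cos(t\sqrt{L_r})$ is uniformly bounded from $L^2_4$ to $L^2_2$. The coefficients of $L_r-L_{r_0}$ are $O(r_0)$, so Duhamel's formula gives $\|V_r-V_{r_0}\|_{L^2_4\to L^2}\lesssim r_0$. On the other hand, $V_r$ and $V_{r_0}$ map $L^2_{-i}$ to $L^2_i$ with norm $O(T^{C_i})$, for every $i$. Interpolation and Sobolev's embedding yield
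\[
\|V_r-V_{r_0}\|_{L^p\to L^p}\lesssim r_0^{1/2}T^C,
\]
with $C$ independent of $C_2$. This is $O(T^{-1})$ if $C_2$ is large, so the estimate for $\lambda$ follows from that for $\lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove \eqref{eq:MH} for $s>\varsigma(\gamma)$. The case of $L^2$ is trivial, so by duality it suffices to work on $L^q$ with $q=p'\in(2,\infty)$. We sum the dyadic scales by the sharp maximal function argument of Seeger \cite{Se}.

Let $\|F\|_{L^2_{s,\sloc}}=1$. Apart from its action on constants, $F(\opL)$ equals $\sum_{i\in\N}F^i(2^{-i}\sqrt\opL)$, where the $F^i$ are bounded multiples of functions as in Lemma \ref{lem:uniform}. Fix $T$ and put $S_i=(\psi F_T^i)(2^{-i}\sqrt\opL)$. Any sum of distinct $S_i$ has norm $O(T^{1/2-s})$ on $L^2$. Let $\tilde\psi\in C_c^\infty(\R\setminus\{0\})$ be even, with $\tilde\psi\psi=\psi$. By Lemma \ref{lem:uniform}, and interpolation between $L^2$ and $L^\infty$,
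\[
\bigl\|\sup_i|S_if|\bigr\|_q\lesssim T^{-\delta}\Bigl(\sum_i\|\tilde\psi(2^{-i}\sqrt\opL)f\|_q^q\Bigr)^{1/q}\lesssim T^{-\delta}\|f\|_q .
\]
The kernel of $S_i$ satisfies \eqref{eq:kernel} with $\lambda=2^i$, $M=4n+3$ and constant $O(T^C)$.

Let $\mathcal M$ be the maximal operator for $\dcc$, and let $C'$ be large. We bound the mean oscillation of $\sum_iS_if$ on a ball of radius $t$. The terms with $2^it\leq T^{-C'}$ contribute $O(T^{-1}\mathcal Mf)$, by the gradient bound. For the terms with $2^it\geq T^{C'}$, the part of $f$ outside the doubled ball contributes $O(T^{-1}\mathcal Mf)$ by the kernel bound, and the part inside contributes $O(T^{1/2-s}(\mathcal M|f|^2)^{1/2})$ by the $L^2$ bound. The remaining terms contribute $O(\log T\cdot\mathcal M(\sup_i|S_if|))$.

Since $\sum_iS_if$ has mean zero, the Fefferman--Stein inequality gives $\|\sum_iS_i\|_{L^q\to L^q}\lesssim T^{-\delta'}$ for some $\delta'>0$. Summation over $T$ completes the proof.
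\end{proof}

\section{Necessary conditions}\label{s:nec}

We construct a bounded function that a spectral cluster operator focuses at a point. The image remains concentrated in all three vertical directions up to horizontal distance about $\lambda^{-1/3}$ from that point, and this produces the second lower bound.

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Let $q=\max\{p,p'\}$. Take a smooth $\eta\geq0$, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. Either hypothesis implies that, for large $\lambda$,
\begin{equation}\label{eq:cluster}
\|\eta(\sqrt\opL-\lambda)\|_{L^q\to L^q}\lesssim\lambda^{s-1/2}.
\end{equation}
This is immediate from \eqref{eq:MH}. For Bochner--Riesz means of order $\alpha=s-1/2$, let $H(t)=\eta(\sqrt t-\lambda)$ and use the subordination formula
\[
H(\opL)=C_\alpha\int_0^\infty H^{(\alpha+1)}(t)\,t^\alpha(1-\opL/t)_+^\alpha\,dt .
\]
The Weyl derivative $H^{(\alpha+1)}$ vanishes for $t\geq2\lambda^2$ and has $L^1$ norm $O(\lambda^{-\alpha})$, which gives \eqref{eq:cluster}.

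Fix a small $\delta>0$; constants may now depend on $\delta$, except those in terms written $O(\delta)$. Let $\beta\geq0$ be smooth, nonzero and supported in $[1/8,1/4]$, and put
\[
\Theta(t,\theta)=\int_0^\theta(1-t^2\tan^2u)^{1/2}\,du,\qquad t_\ell=\frac{\ell+1}\lambda .
\]
With $\theta$ and $\phi$ measured from a fixed point of $\Sph$, define $f=\sum_\ell f_\ell(\theta)\ch_\ell(\phi)$, where
\[
f_\ell(\theta)=\lambda^{-1/2}\beta(t_\ell)\,\one_{[\delta,2\delta]}(\theta)\,e^{i\lambda\Theta(t_\ell,\theta)-i(k-1)\pi/4}.
\]

We first check that $\|f\|_\infty\lesssim1$. By Poisson summation, for $\theta\in[\delta,2\delta]$ the function $f\sin\phi$ is a unimodular constant times
\[
\lambda^{1/2}\sum_{j\in\mathbb Z}\int\beta(t)\,e^{i\lambda(\Theta(t,\theta)+2\pi jt)}\sin(\lambda t\phi)\,dt .
\]
On the support of $\beta$, both $-\partial_t\Theta$ and $-\partial_t^2\Theta$ are comparable to $\delta^3$, with absolute constants. So this expression is $O(1)$, by van der Corput's lemma for bounded $j$ and integration by parts for the others. For $\phi$ sufficiently near $0$ or $\pi$ there are no stationary points, and its $\phi$-derivative is $O(1)$ too. Since it vanishes at $\phi=0$ and $\phi=\pi$, the function $f$ is uniformly bounded.

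The expansion of $f$ in zonal harmonics gives
\[
\Re\bigl(\eta(\sqrt\opL-\lambda)f\bigr)=\sum_{\ell,m}b_{\ell,m}\,\Phi_{\ell,m}(\theta)\ch_\ell(\phi),
\]
where
\[
b_{\ell,m}=c_n\,\eta(\nu_{\ell,m}-\lambda)\,N_{\ell,m}\,\Re\int f_\ell\,\Phi_{\ell,m}\,J\,d\theta .
\]
For the indices involved, $N_{\ell,m}\simeq\lambda^{k-1}$, and the phase in Lemma \ref{lem:WKB} satisfies $\int_0^\theta\omega=\lambda\Theta(t_\ell,\theta)+O(\delta)$ for $\theta\leq2\delta$. If $\delta$ is small and $\lambda$ is large, that lemma therefore gives
\[
b_{\ell,m}\gtrsim\eta(\nu_{\ell,m}-\lambda)\,\beta(t_\ell)\,\lambda^{k/2-1}.
\]
For $\ell\leq\lambda/4$, consecutive values $\nu_{\ell,m}$ near $\lambda$ differ by less than $3$. Hence $b_{\ell,m}\geq0$ and $\sum b_{\ell,m}\gtrsim\lambda^{k/2}$. Moreover $\ch_\ell(\phi)\gtrsim\lambda$ for all these indices when $\phi\leq1/\lambda$.

If $\theta\leq\delta/\lambda$, then $\Phi_{\ell,m}(\theta)\geq1/2$ by \eqref{eq:Phider}. So $|\eta(\sqrt\opL-\lambda)f|\gtrsim\lambda^{(d-1)/2}$ on a set of measure $\simeq\lambda^{-d}$, and \eqref{eq:cluster} forces $s\geq d\gamma$.

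If $\delta\lambda^{-1/3}\leq\theta\leq2\delta\lambda^{-1/3}$, then $\int_0^\theta\omega=\lambda\theta+O(\delta)$. On a fixed proportion of this interval we have $\cos(\lambda\theta-(k-1)\pi/4)\geq1/2$. There Lemma \ref{lem:WKB} gives $\Phi_{\ell,m}(\theta)\gtrsim\lambda^{-(k-1)/3}$ for all the indices simultaneously. Thus
\[
|\eta(\sqrt\opL-\lambda)f|\gtrsim\lambda^{k/2+1-(k-1)/3}=\lambda^{(d+5)/6}
\]
on a set of measure $\simeq\lambda^{-k/3-3}=\lambda^{-(d+6)/3}$. By \eqref{eq:cluster},
\[
s\geq\frac12+\frac{d+5}6-\frac{d+6}{3q}=\frac{1+(d+6)\gamma}3 .\qedhere
\]
\end{proof}

\end{document}
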